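\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\begin{document}

\title{Einstein Metrics, Harmonic Forms,\\ and Degenerate Zero Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun classified the compact oriented Einstein $4$-manifolds of non-negative scalar curvature on which $W^+(\omega,\omega)\geq 0$ for a self-dual harmonic $2$-form $\omega$ that is transverse to the zero section. We show that his conclusions persist when the zero set of $\omega$ merely contains no surface, provided that $\omega$ vanishes to order at most five wherever $W^+$ vanishes. We then show that surfaces of zeros cannot be allowed, even when the scalar curvature is positive: infinitely many simply connected, non-symplectic, positive Einstein manifolds satisfy $W^+(\omega,\omega)\geq \frac{s}{24}|\omega|^2$ for a self-dual harmonic form that vanishes exactly along a torus.
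\end{abstract}

\section{Introduction}

A Riemannian metric $h$ is {\em Einstein} if its Ricci tensor equals $\lambda h$ for a constant $\lambda$. In dimension four, many examples are conformal to K\"ahler metrics, and one would like to recognize these from their curvature.

Let $(M,h)$ be a smooth, compact, connected, oriented Riemannian $4$-manifold, with scalar curvature $s$. Its self-dual Weyl curvature $W^+$ is a trace-free symmetric endomorphism of the bundle $\Lambda^+$ of self-dual $2$-forms. A section $\omega$ of $\Lambda^+$ is harmonic exactly when it is closed. Both this condition and the sign of $W^+(\omega,\omega)$ are conformally invariant.

LeBrun \cite{L15} proved that an Einstein metric with $W^+(\omega,\omega)>0$ for some self-dual harmonic $\omega$ is a conformally K\"ahler metric on a Del Pezzo surface. In \cite{L19} he relaxed the inequality to
\begin{equation}\label{cone}
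W^+(\omega,\omega)\geq 0 ,
\end{equation}
at the price of requiring $\omega$ to be {\em near-symplectic}, that is, transverse to the zero section of $\Lambda^+$. He also showed that some such hypothesis is needed, by considering real parts of holomorphic $2$-forms on K\"ahler-Einstein surfaces. In those examples $\lambda<0$, and $\omega$ vanishes along a surface. Two questions therefore remain. Is it transversality that matters, or only the absence of surfaces of zeros? And is any hypothesis on the zeros needed when $\lambda\geq0$?

Later criteria have mostly concerned the spectrum of $W^+$. Wu \cite{Wu} and LeBrun \cite{L21} treated the condition $\det W^+>0$, and Catino and Dameno \cite{CD} showed that it suffices for the top eigenvalue to be simple. These results do not answer either question, because \eqref{cone} places no pointwise restriction on the spectrum.

Let us say that a self-dual harmonic form $\omega$ has {\em mild zeros} if
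\begin{itemize}
\item[(i)] its zero set $Z$ has vanishing $2$-dimensional Hausdorff measure; and
\item[(ii)] at each point where $W^+=0$, the $5$-jet of $\omega$ is non-zero.
\end{itemize}
When $h$ is Einstein, $Z$ is real-analytic, so (i) just says that $Z$ contains no piece of surface. Condition (ii) is empty if $W^+$ is nowhere zero. A near-symplectic form vanishes to first order along circles, and so has mild zeros. Our first two results thus extend Theorems A and B of \cite{L19}.

\begin{main}\label{A}
Let $(M,h)$ be a compact oriented Einstein $4$-manifold with $W^+\not\equiv0$, and let $\omega$ be a self-dual harmonic $2$-form with mild zeros that satisfies \eqref{cone}. Then $W^+(\omega,\omega)>0$ everywhere, $M$ is diffeomorphic to a Del Pezzo surface, and $\omega$ is the K\"ahler form of an extremal K\"ahler metric of positive scalar curvature conformal to $h$.
\end{main}

\begin{main}\label{B}
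Let $(M,h)$ be a compact oriented Einstein $4$-manifold with $\lambda\geq 0$, and let $\omega$ be a self-dual harmonic $2$-form with mild zeros that satisfies \eqref{cone}. Then $\omega$ is the K\"ahler form of an extremal K\"ahler metric conformal to $h$, and $M$ is diffeomorphic to a Del Pezzo, $K3$, Enriques, Abelian, or hyper-elliptic surface.
\end{main}

One might hope that Theorem \ref{B} holds for every $\omega\not\equiv0$. Our third result disproves this. It shows that (i) is indispensable in both theorems, even when $\lambda>0$.

\begin{main}\label{C}
For every even $k\geq 6$, the connected sum of $k-1$ copies of $S^2\times S^2$ carries an Einstein metric with $\lambda>0$ and with $W^+$ nowhere zero, together with a self-dual harmonic $2$-form $\omega$ that vanishes exactly along a $2$-torus and satisfies
$$W^+(\omega,\omega)\geq \frac{s}{24}\,|\omega|^2 .$$
These manifolds admit no symplectic structure. Each has a free finite quotient with $b_+=1$ to which the metric and the form descend.
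\end{main}

The metrics in Theorem \ref{C} were constructed by Ozuch \cite{Oz}; other constructions of toric Einstein metrics on these manifolds appear in \cite{LS,BL,CS}. What is new here is the inequality. Since the metrics are not explicit, it has to be extracted from the Einstein equation and the symmetry. We do not know whether (ii) can be omitted from Theorems \ref{A} and \ref{B}.

Sections \ref{models} and \ref{across} treat forms with mild zeros, and \S\ref{toric} treats the toric metrics. The main theorems are deduced in \S\ref{final}.

\section{Polynomial Models}\label{models}

We begin on Euclidean $\RR^4$. A {\em model} is a pair $(P,Q)$ of non-zero polynomial fields, where $P$ is a closed self-dual $2$-form and $Q$ is a trace-free symmetric endomorphism of $\Lambda^+$, such that $Q(v)$ is closed for each constant $v\in\Lambda^+$, and $Q(P,P)\geq0$. The closedness of the $Q(v)$ is the flat version of $\delta W^+=0$.

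The components of $P$ are harmonic. Its zero set has dimension at most two, since a solution of a first-order elliptic system that vanishes on a hypersurface vanishes to infinite order there.

\begin{lem}\label{winding}
Let the model $(P,Q)$ be a locally uniform limit of continuous pairs $(\omega_\nu,W_\nu)$, where $W_\nu(\omega_\nu,\omega_\nu)\geq0$ and the zero set $Z_\nu$ of $\omega_\nu$ satisfies $\mathcal H^2(Z_\nu)=0$. Then $Q$ vanishes wherever $P$ does.
\end{lem}
\begin{proof}
Suppose that $P(x)=0$ and $Q(x)\neq0$. Choose $e\in\Lambda^+$ with $Q(x)(e,e)<0$, and let $\pi:\Lambda^+\to e^\perp\cong\CC$ be the orthogonal projection. On a small ball $U$ about $x$, and for large $\nu$, the form $W_\nu$ is negative on a fixed double cone about $\RR e$. Hence $|\omega_\nu|\leq C|\pi\omega_\nu|$ on $U$.

The projection of $Z_\nu$ to any $2$-plane is a null set, so a generic small translate of any piecewise linear disk misses $Z_\nu$. Thus $U-Z_\nu$ is simply connected, and $\pi\omega_\nu$ has winding number zero on every loop in it.

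Both properties pass to $P$, and then to the leading homogeneous term $P_0$ of $P$ at $x$. Thus $F=\pi P_0$ has the same zeros as $P_0$, and $F=|F|e^{i\vartheta}$ for a smooth real function $\vartheta$ on the connected set $S^3-F^{-1}(0)$. Since $F$ is a spherical harmonic, the vector field $|F|^2\nabla\vartheta=\im(\bar F\nabla F)$ on $S^3$ is divergence-free. Test this against $\chi(|F|/\epsilon)\arctan\vartheta$, where $\chi\geq0$ vanishes near $0$ and equals $1$ on $[1,\infty)$. The result is
$$\int_{\{|F|\geq\epsilon\}}\frac{|F|^2|\nabla\vartheta|^2}{1+\vartheta^2}\leq C\Vol\{0<|F|<\epsilon\}\longrightarrow0 .$$
So $\vartheta$ is constant. But then $e^{-i\vartheta}F$ is a non-zero, non-negative harmonic polynomial that vanishes at the origin, which is impossible.
\end{proof}

\begin{lem}\label{degrees}
Let $(P,Q)$ be a model in which $P$ and $Q$ are homogeneous of degrees $k$ and $l$, where $1\leq k\leq5$, and suppose that $Q$ vanishes wherever $P$ does. Then the space $L$ of translations preserving $P$ satisfies
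$$\dim L\leq l+\tfrac32-\tfrac k2 .$$
\end{lem}
\begin{proof}
Both $P$ and $Q$ vanish on $L$, so $\dim L\leq2$ and $l\geq1$. The claim follows at once unless $\dim L=2$, or else $\dim L=l=1$ and $k\geq4$.

Suppose that $\dim L=2$, and choose complex coordinates with $L=\{z_1=0\}$. Put $\Omega=dz_1\wedge dz_2$. An $L$-invariant closed self-dual form that is homogeneous of degree $j\geq1$ equals $\re(cz_1^j\Omega)$ for some $c\in\CC$. This applies to $P$. At a generic point of $L$, the leading term $Q_0$ of $Q$ is $L$-invariant, of some degree $j$ with $1\leq j\leq l$, and the same remark applies to each $Q_0(v)$. Since $Q_0$ is symmetric and trace-free, $Q_0=\re(c'z_1^j\,\Omega\otimes\Omega)$. Now $Q_0(P,P)=\re(c''z_1^j\bar z_1^{2k})$, with $c''\neq0$, is non-negative. Hence $l\geq j=2k$, which suffices.

It remains to exclude the case $\dim L=l=1$, $k\geq4$. Here $Q$ is also $L$-invariant. Identify $\Lambda^+$ with $L^\perp=\RR^3$. Then $P$ is a curl-free, divergence-free vector field, and $Q(x)=T(x,\cdot,\cdot)$ for a totally symmetric trace-free tensor $T$. The non-negative polynomial $Q(P,P)$ has odd degree, so
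\begin{equation}\label{null}
T(x,P,P)\equiv0 .
\end{equation}
If $T(v,\cdot,\cdot)=0$ for some $v\neq0$, then $T$ is a multiple of $\re dz^3$ for a complex coordinate $z$ on $v^\perp$. With $\Pi=dz(P)$, equation \eqref{null} reads $z\Pi^2=-\bar z\bar\Pi^2$. Comparing the parities of the powers of $z$ dividing the two sides gives $\Pi=0$. Then $P$ is constant, a contradiction.

Thus $Q$, and hence $P$, has no zeros on $S^2$. By \eqref{null}, $Y=T(P,P,\cdot)$ is tangent to $S^2$. Let $x_0$ be a zero of $Y$, and scale $P$ so that $v=P(x_0)$ is a unit vector. The trace-free form $B=T(v,\cdot,\cdot)\neq0$ annihilates $v$, and so has negative determinant on $v^\perp$. Near $x_0$, the field $P$ is proportional to $v+\tau$ with $\tau\perp v$, and $Y$ is a positive multiple of $2B\tau+O(|\tau|^2)$.

If $x_0\neq\pm v$, the direction of $Y$ is orthogonal to $x$ and within $O(|\tau|)$ of $v^\perp$. The line field $\RR Y$ therefore extends continuously across such zeros, as $\RR(x\times P)$.

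Otherwise, changing the sign of $P$ if necessary, $x_0=v$. At $x=v+y$, with $y\perp v$, we have $\tau=Ay+O(|y|^2)$, where $\tr A=-k$ by homogeneity and $\dv P=0$. The quadratic part of \eqref{null} is $B(Ay,Ay)+2B(y,Ay)=0$, so $A+I$ preserves $B$. Hence $\det(A+I)=\pm1$, and $\det A=k-1\pm1>0$. Thus $x_0$ is a non-degenerate zero of $Y$, of index $-1$.

We have produced a line field on $S^2$ with finitely many singularities, all of negative index. This contradicts the Poincar\'e-Hopf theorem.
\end{proof}

\section{Integration Across the Zero Set}\label{across}

In this section we assume only that $\delta W^+=0$, as is true of every Einstein metric. We suppose that $W^+\not\equiv0$, and that $\omega$ is a self-dual harmonic form with mild zeros satisfying \eqref{cone}.

By their Weitzenb\"ock formulas and unique continuation \cite{Ar}, both $\omega$ and $W^+$ vanish to finite order at each point. By compactness, these orders are bounded by some $N\geq5$. For $u=\omega$ or $W^+$, and $0<r\leq1$, set
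$$[u]_r=\Big(\sum_{j=0}^Nr^{2j}|\nabla^ju|^2\Big)^{1/2}.$$
Then $[u]_r\geq cr^N$, and consequently $|d[u]_r|\leq Cr^{-1}[u]_r$.

Given $x_\nu\in M$ and $r_\nu\to0$, write $\omega/[\omega]_{r_\nu}(x_\nu)$ and $W^+/[W^+]_{r_\nu}(x_\nu)$ in a radially parallel frame, in normal coordinates at $x_\nu$ dilated by $r_\nu^{-1}$. By Taylor's theorem, a subsequence converges smoothly on compact sets to a model, to which Lemma \ref{winding} applies. Taking $x_\nu$ constant shows that $W^+$ vanishes on $Z$. By (ii), the $5$-jet of $\omega$ is therefore nowhere zero, and so
\begin{equation}\label{five}
[\omega]_r\geq cr^5 .
\end{equation}

The next estimate replaces the boundary estimate of \cite{L19}. Its proof uses the counting scheme of Cheeger, Naber, and Valtorta \cite{CNV}.

\begin{lem}\label{flux}
Let $\mathcal B_r=\{|\omega|\leq\frac12[\omega]_r\}$ and $\Theta_r=r^{-2}[W^+]_r[\omega]_r^{-1/2}$. Then $\int_{\mathcal B_r}\Theta_r\,d\mu_h\to0$ along some sequence $r\to0$.
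\end{lem}
\begin{proof}
Let $\tau\in(0,1)$ and $0<\eta<\tau^N$. Say that $x$ has {\em type $(k,l)$ at scale $r$} if, at $x$,
$$r^j|\nabla^j\omega|\leq\eta r^k|\nabla^k\omega|\quad(j\neq k),\qquad
r^j|\nabla^jW^+|\leq\eta r^l|\nabla^lW^+|\quad(j\neq l),$$
where all indices lie between $0$ and $N$. At such a point,
\begin{equation}\label{theta}
\Theta_{\tau r}\leq(N+1)\,\tau^{\,l-2-k/2}\,\Theta_r .
\end{equation}

We claim that there is an absolute constant $C_0$ such that, for each $\tau$, the following holds for suitable $\eta$ and $r_0$. If $r\leq r_0$ and $x\in\mathcal B_r$ has type $(k,l)$ at scale $r$, then the points of $B(x,r)$ having that same type at scale $r$ can be covered by $C_0\tau^{-(l+3/2-k/2)}$ balls of radius $\tau r/2$.

Indeed, take counter-examples with $\eta_\nu,r_\nu\to0$ and with $(k,l)$ fixed. The limiting model $(P,Q)$ is homogeneous of degrees $(k,l)$. Here $k\geq1$ because $x_\nu\in\mathcal B_{r_\nu}$, and $k\leq5$ by \eqref{five}. If $y$ is a limit of rescaled points of type $(k,l)$, then $P(y+\cdot)$ is homogeneous of degree $k$. It thus equals $P$, so $y\in L$. The unit ball of $L$ is covered by $C_0\tau^{-\dim L}$ open balls of radius $\tau/4$, so Lemmas \ref{winding} and \ref{degrees} give a contradiction. This proves the claim.

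Fix $\tau$ with $C_0(N+1)\sqrt\tau\leq\frac12$, choose $\eta$ and $r_0$ accordingly, and put $r_i=\tau^ir_0$. The {\em history} of a point records, for each $i<n$, its type at scale $r_i$, or the fact that it has none. If it has none, then two of the numbers $r_i^j|\nabla^j\omega|$, or two of the numbers $r_i^j|\nabla^jW^+|$, have ratio in $(\eta,1]$. This happens for at most $N'$ values of $i$, where $N'$ depends only on $N,\tau,\eta$. Moreover, $k$ and $l$ are non-increasing in $i$. The number of histories is therefore bounded by a polynomial in $n$.

Let $\mathcal E$ be the set of points of $\mathcal B_{r_n}$ with a given history, and note that $\mathcal E\subset\mathcal B_{r_i}$ for $i\leq n$. Cover $\mathcal E$ inductively by $n_i$ balls of radius $r_i$ centered in $\mathcal E$, using the claim whenever the history specifies a type. Put $A_i=n_ir_i^4\sup_{\mathcal E}\Theta_{r_i}$. At a scale with a type, the claim and \eqref{theta} give
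$$A_{i+1}\leq C_0(N+1)\sqrt\tau\,A_i\leq\tfrac12A_i .$$
At each of the at most $N'$ other scales, $A_{i+1}\leq CA_i$. Hence $\int_{\mathcal E}\Theta_{r_n}\leq C2^{-n}$, with $C$ independent of $n$ and of the history. Summing over histories proves the lemma.
\end{proof}

\begin{thm}\label{harmonicweyl}
Let $(M,h)$ be a compact oriented $4$-manifold with $\delta W^+=0$, and let $\omega$ be a self-dual harmonic $2$-form with mild zeros that satisfies \eqref{cone}. Then either $W^+\equiv0$, or else $\omega$ is nowhere zero and is the K\"ahler form of a K\"ahler metric of positive scalar curvature conformal to $h$.
\end{thm}
\begin{proof}
Assume that $W^+\not\equiv0$. By (i), $X=M-Z$ is connected and dense. On $X$, put $f=2^{1/4}|\omega|_h^{-1/2}$ and $g=f^{-2}h$. This metric is almost-K\"ahler, with $|\omega|^2=2$ and $\delta(fW^+)=0$. We use three pointwise identities for $g$, which can be found in \cite[\S\S2--3]{L19}:
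\begin{gather*}
\nabla^*\nabla(fW^+)=-\tfrac s2fW^++6fW^+\circ W^+-2f|W^+|^2I,\\
\langle W^+,\nabla^*\nabla(\omega\otimes\omega)\rangle=[W^+(\omega,\omega)]^2+4|W^+(\omega)|^2-sW^+(\omega,\omega),\\
\tfrac12|\nabla\omega|^2=W^+(\omega,\omega)-\tfrac s3 .
\end{gather*}
Let $W^+(\omega)^\perp$ be the part of $W^+(\omega)$ orthogonal to $\omega$, and let $W^\circ$ be the trace-free part of the quadratic form $W^+|_{\omega^\perp}$. Then
$|W^+|^2=\frac38[W^+(\omega,\omega)]^2+|W^+(\omega)^\perp|^2+|W^\circ|^2$. The $1$-form
$$V=\langle\nabla(fW^+),\omega\otimes\omega\rangle-\langle fW^+,\nabla(\omega\otimes\omega)\rangle$$
therefore satisfies
\begin{equation}\label{divV}
\dv V=f\Big[\tfrac34W^+(\omega,\omega)|\nabla\omega|^2+2|W^+(\omega)^\perp|^2+4|W^\circ|^2\Big]\geq0 .
\end{equation}

Let $\chi_r=\chi(|\omega|_h/[\omega]_r)$, where $\chi\geq0$ vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,1]$. Then $\chi_r$ has compact support in $X$, and tends pointwise to $1$ there as $r\to0$. Also $|d\chi_r|_h\leq C/r$. Changing back to $h$ gives
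$$|\langle V,d\chi_r\rangle_g|\,d\mu_g\leq C\Big(|\omega|^{-1/2}|\nabla W^+|+|\omega|^{-3/2}|W^+||\nabla\omega|\Big)_h|d\chi_r|_h\,d\mu_h .$$
The right side is supported where $\frac14[\omega]_r\leq|\omega|_h\leq\frac12[\omega]_r$, and is at most $C\Theta_r\,d\mu_h$ there. By Stokes' theorem, Lemma \ref{flux}, and Fatou's lemma, every term in \eqref{divV} vanishes.

It follows, as in \cite{L19}, that $g$ is K\"ahler wherever $W^+(\omega,\omega)>0$, and that $W^+=0$ at all other points of $X$. On the K\"ahler region, $\delta(fW^+)=0$ implies that $fW^+(\omega,\omega)$ is locally constant. This continuous function is thus a positive constant on $X$. Hence $g$ is K\"ahler on $X$, with $s_g=c/f$ for some constant $c>0$.

Finally, the function $u=1/f$ is continuous on $M$ and vanishes exactly on $Z$. Since $g=u^2h$, it satisfies $6\,\nabla^*\nabla u+(s_h-cu^3)u=0$ on $(X,h)$. By (i), $Z$ has capacity zero, so this equation holds weakly on $M$. Harnack's inequality now gives $u>0$, and so $Z=\varnothing$.
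\end{proof}

\section{Some Toric Einstein Geometry}\label{toric}

Ozuch \cite[Theorems 1.1 and 1.2, and \S2.1.1]{Oz} proved that, for each $k\geq3$, the manifold $M=\#(k-1)(S^2\times S^2)$ carries a smooth $T^2$-invariant Einstein metric $h$, with $\lambda>0$, of the following kind.
\begin{itemize}
\item The orbit space $B$ is a $2k$-gon, and over its interior
$$h=\gamma+N_1^2d\theta_1^2+N_2^2d\theta_2^2 ,$$
where $\gamma$ is a metric on $B$ and the $N_j$ are positive functions.
\item The fields $\partial/\partial\theta_1$ and $\partial/\partial\theta_2$ vanish over alternate sides of $B$.
\item The dihedral group of order $4k$ acts isometrically on $B$, fixing a center $o$. The reflections through midpoints of sides preserve $N_1$ and $N_2$, and those through vertices interchange them.
\end{itemize}
(Our $k$ is Ozuch's $k+1$.) Fix any such metric, with $k\geq6$ even. We use nothing else about its construction.

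Four copies of $B$ form a closed totally geodesic surface $\Sigma\subset M$, in which the sides are geodesics meeting at right angles. Across a side, the vanishing $N_j$ extends as an odd function with unit normal derivative, and the other as an even function. Hence $\gamma+N_1^2g_{S^i}+N_2^2g_{S^j}$ defines a smooth closed Riemannian manifold $M_{i,j}$, and functions on $B$ with smooth even extensions lift smoothly to it. We will use these manifolds to apply the maximum principle at $\partial B$.

Let $K$ be the Gauss curvature of $\gamma$, and let $\Delta=\dv\nabla$ be its Laplacian. Choose an oriented orthonormal frame $e_1,e_2$ on $B$, and put $e^{2+j}=N_jd\theta_j$ and $H_j=\nabla^2N_j/N_j$. The curvature operator of $h$ acts on $e^1\wedge e^2$ by $K$, on $e^3\wedge e^4$ by $-\langle d\log N_1,d\log N_2\rangle$, and on $T^*B\wedge e^{2+j}$ by $-H_j$. The Einstein equation thus reads
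$$K=-\langle d\log N_1,d\log N_2\rangle,\qquad \tr H_j=K-\lambda,\qquad H_1+H_2=(K-\lambda)\gamma .$$

We write $\partial=\nabla_{e_1-ie_2}$ and $\bar\partial=\nabla_{e_1+ie_2}$, and represent a tensor of type $(j,0)$ by its value on $e_1-ie_2$. On such tensors $\bar\partial\partial-\partial\bar\partial=2jK$, while $\bar\partial\partial=\Delta$ on functions. Set
\begin{gather*}
\rho=N_1N_2,\qquad \ell=\log\rho,\qquad a=\partial\ell,\qquad n=\partial\log(N_1/N_2),\\
q=-2H_1(e_1-ie_2,e_1-ie_2),\qquad m=\lambda-3K=\lambda+\tfrac34(|a|^2-|n|^2).
\end{gather*}
The curvature quantities $m$ and $q$ are smooth up to $\partial B$. The Einstein equation gives
\begin{equation}\label{ein}
\begin{aligned}
\bar\partial a&=-2\lambda-|a|^2,&\qquad \partial a&=-\tfrac12(a^2+n^2),\\
\bar\partial n&=-\tfrac12(a\bar n+\bar an),&\qquad \partial n&=-q-an .
\end{aligned}
\end{equation}
Differentiating $m$, and commuting derivatives of $n$, yields
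\begin{equation}\label{bianchi}
\partial m=\tfrac34\bar nq-\tfrac32am,\qquad \bar\partial q=mn-\tfrac12\bar aq .
\end{equation}

A $1$-form $\xi$ on $B$ determines a self-dual form $\omega=\xi\wedge e^3-\star\xi\wedge e^4$. This is closed exactly when $N_1\xi$ and $N_2\star\xi$ are closed. In terms of $p=\xi(e_1-ie_2)$, the condition is
\begin{equation}\label{peq}
\bar\partial p=\tfrac12(n\bar p-\bar ap).
\end{equation}
Moreover $|\omega|^2=2|p|^2$, and
\begin{equation}\label{Wform}
W^+(\omega,\omega)=-2H_1(\xi,\xi)-\tfrac{2\lambda}3|\xi|^2=\tfrac m6|\omega|^2+\tfrac12\re(q\bar p^{\,2}).
\end{equation}
The remaining self-dual direction $e^1\wedge e^2+e^3\wedge e^4$ is an eigenvector of $W^+$, with eigenvalue $-m/3$.

Our plan is to show that $q/a^2$ and $p^2/a^2$ lie in the same quadrant of $\CC$, so that the last term in \eqref{Wform} is non-negative. We start with some curvature bounds. Related maximum principles for toric Einstein metrics appear in \cite{LS,BL,Oz}, and we make no claim of novelty for the first lemma.

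\begin{lem}\label{basic}
We have $|q|\leq2m$ and $\Delta\log m\geq3K$. In the interior of $B$, away from $o$, we also have $|n|<|a|$; equivalently, $K<0$ and $m>\lambda$.
\end{lem}
\begin{proof}
By \eqref{ein} and \eqref{bianchi},
$$\Delta(\rho^{3/2}m)=\tfrac34\rho^{3/2}(|n|^2m-|q|^2).$$
Since $\rho$ vanishes on $\partial B$, the maximum principle gives $m\geq0$. The same equation can be written as
$$\Delta m+3\langle d\ell,dm\rangle=m(4\lambda-m)-\tfrac34|q|^2,$$
where the left side is the Laplacian of $M_{3,3}$. By symmetry $a=n=0$ at $o$, so $m(o)=\lambda$. The strong maximum principle therefore gives $m>0$ on all of $B$.

Put $\zeta=q/(2m)$ and $\kappa=\frac12(3|\zeta|^2-1)$. Then
$$\bar\partial\zeta=\bar a\zeta-\kappa n,\qquad \bar\partial\log m=\tfrac32(n\bar\zeta-\bar a),\qquad \partial(n\bar\zeta)=-2m|\zeta|^2-\kappa|n|^2 .$$
At $\partial B$ we have $|a|\to\infty$ and $|n|/|a|\to1$, so \eqref{bianchi} forces $|\zeta|=1$ there. At an interior critical point of $\log|\zeta|$,
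$$\Delta\log|\zeta|=2K+\re\partial\Big(\bar a-\frac{\kappa}{|\zeta|^2}n\bar\zeta\Big)=3m(|\zeta|^2-1)+|n|^2\Big(\frac{\kappa^2}{|\zeta|^2}-1\Big).$$
This is positive if $|\zeta|>1$. Hence $|\zeta|\leq1$ everywhere, and consequently
$$\Delta\log m\geq\tfrac32(-2m-|n|^2+2\lambda+|a|^2)=3K .$$

At a critical point of $\ell$, the inequality $m>0$ says that $|n|^2<4\lambda/3$, and the Hessian of $\ell$ has eigenvalues $-\lambda\pm|n|^2/4<0$. Thus all critical points are non-degenerate maxima. Their basins of attraction are disjoint open sets covering the interior of $B$, so $o$ is the only one.

The function $\log(N_1/N_2)$ changes sign under rotation by $\pi/k$. In a normal coordinate $z$ at $o$, we therefore have
\begin{equation}\label{center}
a=-\lambda\bar z+O(|z|^2),\qquad n=O(|z|^{k-1}).
\end{equation}
So $m>\lambda$ on a punctured neighborhood of $o$. Wherever $m>\lambda$,
$$\langle dm,d\ell\rangle\leq\tfrac32m|a|(|n|-|a|)<0 .$$
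The inequality $m>\lambda$ therefore persists along all the descending gradient lines of $\ell$ from $o$.
\end{proof}

Away from $o$ and $\partial B$ we may now divide by $a$. Define functions
$$w=\frac na=w_1+iw_2=re^{i\varphi},\qquad \hat q=\frac q{a^2},\qquad E=\frac\lambda{|a|^2},\qquad \mu=\frac m{|a|^2},$$
and put $t=1-r^2>0$, so that $\mu=E+\frac34t$. Define operators on functions by
$$Du=\frac{\partial u}a,\qquad \bar Du=\frac{\bar\partial u}{\bar a},\qquad \Div u=\frac{\partial(\bar au)}{|a|^2}=Du-(1+2E)u .$$
Then $\Box:=|a|^{-2}\Delta=\Div\bar D$. Equations \eqref{ein} and \eqref{bianchi} become
\begin{equation}\label{norm}
\begin{aligned}
D\ell&=1,& D\log E&=2E+\tfrac32+\tfrac12w^2,\\
\bar Dw&=2Ew+iw_2,& Dw&=-\hat q-\tfrac12w+\tfrac12w^3,\\
\bar D\hat q&=(4E+\tfrac32)\hat q+\mu w,\qquad& D\mu&=\tfrac34\bar w\hat q+\mu(2E+\tfrac12w^2).
\end{aligned}
\end{equation}
In particular,
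\begin{equation}\label{divE}
\Div(2E)=E(1+w^2).
\end{equation}
Where $w\neq0$, they also give
\begin{align*}
\Box\log E&=-\tfrac32-\tfrac12r^2-2E+2E\re w^2,\\
\Box\log w&=Ew^2-\tfrac12+(\tfrac12+E+iD\varphi)e^{-2i\varphi},\\
iD\varphi&=D\log r-2E-\tfrac12+\tfrac12e^{2i\varphi}.
\end{align*}
For real $u$, let $\mathcal Lu=\Box u-\re(e^{-2i\varphi}Du)$, and write $C=\cos2\varphi$. We conclude that
\begin{equation}\label{Leq}
\begin{aligned}
\mathcal L\ell&=-1-2E-C,& \mathcal L\log E&=-\tfrac52+t-2E-(\tfrac32+2Et)C,\\
\mathcal L\log r&=-EtC,\qquad& \mathcal L\varphi&=-(\tfrac12+Et)\sin2\varphi .
\end{aligned}
\end{equation}

\begin{lem}\label{schwarz}
We have $r\leq(1+E/3)^{-2}$ and $m\geq\lambda(1+r^2)$. In particular, $\mu\geq2Er$.
\end{lem}
\begin{proof}
Fix $j\in[1,2)$, and let $\Psi=\log r+j\log(1+E/3)$. This tends to $0$ at $\partial B$. Since $k\geq6$, it tends to $-\infty$ at $o$, by \eqref{center}. Suppose that it has a positive maximum, and put $\sigma=E/(3+E)$. At the maximum $t<1-(1-\sigma)^{2j}$, so
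\begin{equation}\label{tbound}
t\leq2j\sigma\qquad\text{and}\qquad t\leq1-(1-\sigma)^4\leq\frac{8\sigma}{2+3\sigma}.
\end{equation}
Now $\mathcal L\Psi=j\sigma A-EtC$, where $A=\mathcal L\log E+(1-\sigma)|D\log E|^2$. For fixed $E$ and $t$, this expression is affine in $C$. We show that it is positive at $C=\pm1$.

For $C=-1$,
\begin{align*}
A&=-1-2E+t+2Et+(1-\sigma)(2E+1+\tfrac t2)^2\\
&\geq(2E+1)\big[(1-\sigma)(2E+1)-1\big]>0 .
\end{align*}
For $C=1$,
\begin{align*}
A-2E&=-4-4E+t-2Et+(1-\sigma)(2E+2-\tfrac t2)^2\\
&\geq4E(E+1)-4\sigma(E+1)^2-t(4E+1)\\
&=\frac{8\sigma(1+2\sigma)-t(1+11\sigma)}{1-\sigma}.
\end{align*}
This is positive by \eqref{tbound}, since $(1+2\sigma)(2+3\sigma)-(1+11\sigma)=1-4\sigma+6\sigma^2>0$. Thus $j\sigma A>2j\sigma E\geq Et$.

So $\mathcal L\Psi>0$ at the maximum, which is impossible. Hence $\Psi\leq0$, and letting $j\to2$ proves the first claim. For the second, put $y=(1+E/3)^{-1}$. Then
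$$\frac m\lambda-1=\frac{3(1-r^2)}{4E}\geq\frac{y(1-y^4)}{4(1-y)}\geq y^4\geq r^2 .\qedhere$$
\end{proof}

The mirrors of the dihedral group cut $B$ into $4k$ congruent triangles. The next estimate expresses the fact that these are thin. It follows the method of Barbosa and do Carmo \cite{BdC}.

\begin{lem}\label{poincare}
Let $\Omega$ be the interior of the union of two adjacent triangles. Then every Lipschitz function $u$ with compact support in $\Omega$ satisfies
$$\int_\Omega mu^2\leq\frac34\int_\Omega|du|^2 .$$
\end{lem}
\begin{proof}
By Gauss-Bonnet, $\int_B(-K)=(k-2)\pi$. By \eqref{divE}, the field $2E\nabla\ell$ has divergence $\lambda(1+\re w^2)$. It vanishes at $\partial B$, and is asymptotic to $-2\nabla\log|z|$ at $o$. Hence $\int_B\lambda(1+\re w^2)=4\pi$. Lemma \ref{schwarz} says that $\lambda r^2\leq-3K$, so
$$\int_Bm=\int_B(\lambda-3K)\leq4\pi-6\int_BK<6k\pi .$$
Thus $\Omega$ has area less than $3\pi$ in the metric $m\gamma$. By Lemma \ref{basic}, the curvature form of this metric is $(K-\frac12\Delta\log m)\,dA\leq-\frac12K\,dA$. Its positive part therefore has integral less than $\pi/4$ over $\Omega$.

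Huber's inequality \cite{Hu} states that a disk of area $A$ and perimeter $L$ in a Riemannian surface satisfies $L^2\geq(4\pi-2\int K^+)A$. After filling in holes, we obtain $L^2\geq\frac78\cdot4\pi A$ for every smooth subdomain of $(\Omega,m\gamma)$. Faber-Krahn symmetrization then bounds the first Dirichlet eigenvalue below by $\frac78\cdot\pi j_0^2/(3\pi)>\frac43$, where $j_0>2.4$ is the first zero of the Bessel function $J_0$. The Dirichlet integral is conformally invariant, so the claim follows.
\end{proof}

Let $T$ be one of the triangles. We choose it so that its vertices are, in counter-clockwise order, $o$, the midpoint of a side on which $N_1=0$, and a vertex $v$ of $B$. In oriented normal coordinates at $v$, we have $N_1\sim x$, $N_2\sim y$, and $T=\{0\leq x\leq y\}$. Hence, near $v$,
\begin{equation}\label{corner}
\rho|a|^2\sim\frac{x^2+y^2}{xy},\qquad w=\frac{y+ix}{y-ix}+o(1).
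\end{equation}
Along the open sides where $N_1=0$ we have $w\to1$, and along the others $w\to-1$.

\begin{lem}\label{form}
There is a self-dual harmonic form $\omega=\xi\wedge e^3-\star\xi\wedge e^4$ on $M$ that vanishes exactly on the torus over $o$, and for which $|\omega|$ and $W^+(\omega,\omega)$ are dihedrally invariant. Moreover, $w$ and $p^2/a^2$ have no zeros in the interior of $T$. Their arguments $\varphi$ and $\psi$ have branches there whose limiting values at $\partial T$ all lie in $[0,\pi/2]$.
\end{lem}
\begin{proof}
Rotating $B$ through four sides generates an isometric action of $\ZZ_{k/2}$ on $M$. The quotient is the toric manifold over a quadrilateral with alternating circles collapsed, namely $S^2\times S^2$. The invariant self-dual harmonic forms therefore make up a line $\RR\omega$. Each reflection of $B$ lifts to an orientation-preserving isometry of $M$, by combining it with $\theta_2\mapsto-\theta_2$ or with $\theta_1\leftrightarrow\theta_2$. These lifts normalize $\ZZ_{k/2}$, and so send $\omega$ to $\pm\omega$.

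Being harmonic, $\omega$ is $T^2$-invariant. Hence $\omega(\partial_{\theta_1},\partial_{\theta_2})$ is constant, and it vanishes over $\partial B$. So $\omega$ has the stated form.

Since $M$ is simply connected, $N_1\xi=-\partial_{\theta_1}\lrcorner\,\omega=d\Phi$ for a smooth non-constant function $\Phi$ on $M$. Where $N_1>0$, this satisfies $\dv_h(N_1^{-2}d\Phi)=0$. Its extrema are thus attained on the $k$ spheres where $N_1=0$. It is constant on each sphere, and by $\ZZ_{k/2}$-invariance it takes at most two values on their union. Its value $c$ on any one sphere is therefore its maximum or its minimum.

Near that sphere, write $\Phi-c=\pm N_1^2u$, with $u\geq0$ smooth. Then
$$\Delta u+\langle3\,d\log N_1+d\log N_2,du\rangle=2\lambda u .$$
By unique continuation for $\omega$, and the strong maximum principle on $M_{3,1}$, we get $u>0$. So $\xi$ is a nowhere-zero multiple of $dN_1$ along each closed side where $N_1=0$. By symmetry, $\star\xi$ is a nowhere-zero multiple of $dN_2$ along the others. Since $na=(\partial\log N_1)^2-(\partial\log N_2)^2$, the argument of $(p^2/a^2)/w=p^2/(na)$ therefore tends to $0$ at $\partial B$.

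By \eqref{corner} and symmetry, $\arg w$ increases by $\pi$ at each vertex. Hence both $w$ and $p^2/a^2$ have winding number $k$ along a curve close to $\partial B$. By \eqref{ein}, \eqref{peq}, and the similarity principle \cite{Ve}, the interior zeros of $n$ and $p$ are isolated, with leading terms of the form $cz^j$. The only zero of $a$ has index $-1$. The orders of the zeros of $n$ thus sum to $k-1$, and those of $p$ to $k/2-1$. Rotational symmetry forces at least these orders at $o$. So there are no other zeros, and near $o$ both arguments equal $k\arg z+\text{const}+o(1)$.

Finally, the reflections show that $w$ and $p^2/a^2$ are real on the edge of $T$ joining $o$ to the midpoint, and imaginary on the edge $ov$. Choose the branches that tend to $0$ along the third edge. They vanish on the first edge, and equal $\pi/2$ on $ov$ by \eqref{corner}. The behavior at $o$ and $v$ has already been described.
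\end{proof}

\begin{lem}\label{wquad}
On $T$ we have $w_1\geq0$ and $w_2\geq0$.
\end{lem}
\begin{proof}
Where $\sin2\varphi\neq0$, put $\tau=\log|\tan\varphi|$ and $u=\tau-\ell$. By \eqref{Leq},
$$\mathcal L\tau=-C|D\tau|^2-1-2Et,$$
so $\tau$ has no interior local minimum. The Laplacian of $M$ acts on invariant functions by $\Delta_h=\Delta+\langle d\ell,d\,\cdot\,\rangle$, and \eqref{Leq} also gives
\begin{equation}\label{ueq}
\Delta_hu=2\lambda r^2-C|du|^2+\re\big[(1-e^{2i\varphi})\,\bar a\,\partial u\big].
\end{equation}
So $u$ has no interior local maximum. Across the open side where $N_1=0$, the function $\varphi$ extends smoothly and oddly. Thus $\rho^{-1}\tan\varphi$ is smooth on $M$ there, and $|a|\varphi$ is locally bounded. By continuity, \eqref{ueq} also rules out a positive local maximum of $\rho^{-1}|\tan\varphi|$ on that side.

Suppose that $\varphi$ leaves $[0,\pi/2]$ on one side. Among the open intervals between consecutive multiples of $\pi/2$ on that side, let $I$ be the farthest one that $\varphi$ meets. Multiples of $\pi/2$ solve the equation for $\varphi$ in \eqref{Leq}. By the strong maximum principle and Lemma \ref{form}, $\varphi$ therefore stays away from the far endpoint of $I$.

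If the near endpoint is an odd multiple of $\pi/2$, then $\tau$ attains a minimum on $\varphi^{-1}(I)$, which is impossible. Otherwise, consider $\rho^{-1}|\tan\varphi|$ on $\varphi^{-1}(I)$. This set can approach $\partial T$ only if $I=(-\pi/2,0)$. Even then it stays away from $v$, because $w_2$ is a positive multiple of the Jacobian of $(N_1,N_2)$, which is positive near $v$. Our function thus attains a positive maximum, either in the interior of $T$ or on the open edge where $N_1=0$. Both have been excluded.
\end{proof}

Now set $S=4Ew_1w_2$ and
$$\eta=\tfrac12w(3+4E-w^2)=w_1(2\mu+w_1^2+3w_2^2)+2iw_2(\mu+w_2^2).$$
Lemmas \ref{schwarz} and \ref{wquad} show that, on $T$,
\begin{equation}\label{key}
\re\eta\geq S\geq0,\qquad \im\eta\geq S .
\end{equation}

\begin{lem}\label{qquad}
On $T$ we have $\re\hat q\geq0$ and $\im\hat q\geq0$.
\end{lem}
\begin{proof}
Let $b=4E+\frac32$. By \eqref{norm} and \eqref{divE}, $\im\Div b=S$ and
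$$\Div(\mu w)=(\tfrac34r^2-\mu)\hat q+\mu(w^3-\tfrac32w).$$
Applying $\Div$ to $\bar D\hat q=b\hat q+\mu w$ therefore gives $\mathcal P\hat q=iS\hat q-2\mu\eta$, where
$$\mathcal P=\Box-b(D+\bar D)+b^2-\re\Div b+\mu-\tfrac34r^2$$
is a real, dihedrally invariant operator. Let $G$ be either $\re\hat q$ or $\im\hat q$. Since $|\hat q|\leq2\mu$, inequality \eqref{key} gives $\mathcal PG\leq0$ on $T$.

The function $G$ is odd across one of the two edges of $T$ through $o$, and even across the other. Let $\Omega$ be the interior of the double of $T$ across the latter. Then $\mathcal PG\leq0$ on $\Omega$, and $G=0$ on the two edges of $\Omega$ through $o$.

With $\alpha=b\,d\ell$, we have
$$|a|^2\mathcal P=\Delta-2\langle\alpha,d\,\cdot\,\rangle-\dv\alpha+|\alpha|^2+m-\tfrac34|n|^2 .$$
Put $\Gamma=\rho^{3/2}(4E+3)^2$. Conjugating this operator by $\Gamma$ replaces $\alpha$ with $\beta=\alpha-d\log\Gamma$. By \eqref{norm}, $D\log\Gamma=b+4Ew^2/(4E+3)$, so
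$$|\beta|=|a|\,r^2\,\frac{4E}{4E+3}.$$
Hence $|\beta|^2\leq\lambda/3$. Since $r\leq3/(3+E)$, we also have $|\beta|\leq\frac45|n|$, and so $|\beta|^2\leq\frac34|n|^2$. Wherever $H=-G/\Gamma$ is positive, it therefore satisfies
\begin{equation}\label{Heq}
\Delta H-2\langle\beta,dH\rangle-H\dv\beta+mH\geq0 .
\end{equation}

We next check that $\limsup H\leq0$ at $\partial\Omega$. At $o$, we have $H=O(|a|^2)$. Near $\partial B$, equation \eqref{bianchi} gives $\hat q=2\mu w-2\bar\partial q/(\bar aa^2)$, so Lemma \ref{wquad} implies
$$H\leq|\bar\partial q|\,(\rho|a|^2)^{-3/2}.$$
This tends to zero at the open sides, where $\rho|a|^2\to\infty$. It also does so at a vertex, by \eqref{corner}: the point reflection of $\Sigma$ in the vertex preserves $H_1$, so $\nabla q=0$ there.

Thus $u=\max(H-\epsilon,0)$ has compact support in $\Omega$ for each $\epsilon>0$. Multiplying \eqref{Heq} by $u$ and integrating gives
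$$\int|du|^2\leq\int mu^2+\epsilon\int\big(mu+\langle\beta,du\rangle\big).$$
As $m$ and $\beta$ are bounded, Lemma \ref{poincare} yields $\int mu^2=O(\epsilon^2)$. Letting $\epsilon\to0$ gives $H\leq0$.
\end{proof}

\begin{thm}\label{positivity}
The harmonic form of Lemma \ref{form} satisfies $W^+(\omega,\omega)\geq\frac\lambda6|\omega|^2$ on all of $M$.
\end{thm}
\begin{proof}
We first show that $0\leq\psi\leq\pi/2$ on $T$. By \eqref{ein} and \eqref{peq},
$$\bar D\log(p^2/a^2)=we^{-i\psi}+1+4E,$$
and hence $\Box\psi=\im\Div(we^{-i\psi}+1+4E)$.

Let $c$ be a regular value of $\psi$ in $(\pi/2,\pi)$ or in $(-\pi/2,0)$. Let $U$ be $\{\psi>c\}$ in the first case, and $\{\psi<c\}$ in the second. By Lemma \ref{form}, $U$ has compact closure in the interior of $T$. Since $|a|^2\Div$ is a divergence, and $\psi=c$ on $\partial U$, we may replace $\psi$ by $c$ on the right side when integrating over $U$. By \eqref{norm}, $\Div w=-(\hat q+\eta)$. So, with $\nu$ the outward normal,
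$$\int_{\partial U}\partial_\nu\psi=\int_U|a|^2\Big[S+\sin c\,\re(\hat q+\eta)-\cos c\,\im(\hat q+\eta)\Big].$$
By \eqref{key} and Lemma \ref{qquad}, both components of $\hat q+\eta$ are at least $S\geq0$. In the first case, the integrand on the right is thus non-negative, whereas $\partial_\nu\psi<0$. In the second case, the bracket is at most $S(1-|\sin c|-\cos c)\leq0$, whereas $\partial_\nu\psi>0$. So $U$ is empty in both cases, and Sard's theorem gives $0\leq\psi\leq\pi/2$.

Thus $q/a^2$ and $p^2/a^2$ both lie in the closed first quadrant on $T$, so $\re(q\bar p^{\,2})\geq0$ there. Since $m\geq\lambda$, equation \eqref{Wform} proves the inequality over the interior of $T$. Symmetry and continuity extend it to $M$.
\end{proof}

\section{The Main Theorems}\label{final}

\noindent{\sf Proof of Theorem \ref{A}.}
An Einstein metric has $\delta W^+=0$. By Theorem \ref{harmonicweyl}, $\omega$ is the K\"ahler form of a K\"ahler metric $g$ conformal to $h$, and $W^+(\omega,\omega)=s/3>0$ with respect to $g$. In particular $\omega$ has no zeros, and so is near-symplectic. LeBrun's theorem \cite[Theorem A]{L19}, which assumes that $\omega$ is near-symplectic and that $W^+(\omega,\omega)$ is non-negative and not identically zero, now shows that $g$ is extremal and that $M$ is diffeomorphic to a Del Pezzo surface.\hfill$\Box$

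\bigskip

\noindent{\sf Proof of Theorem \ref{B}.}
If $W^+\not\equiv0$, apply Theorem \ref{A}. Otherwise $\nabla^*\nabla\omega+\frac{4\lambda}3\omega=0$, and integration against $\omega$ shows that $\lambda=0$ and $\nabla\omega=0$. A constant multiple of $h$ is then a Ricci-flat K\"ahler metric with K\"ahler form $\omega$. As in \cite{L19}, the Kodaira classification shows that $M$ is a $K3$, Enriques, Abelian, or hyper-elliptic surface.\hfill$\Box$

\bigskip

\noindent{\sf Proof of Theorem \ref{C}.}
Take the metric of \S\ref{toric} and the form of Lemma \ref{form}. Since $s=4\lambda$, the inequality is Theorem \ref{positivity}. The eigenvalue $-m/3$ of $W^+$ is negative everywhere. Because $M$ has positive scalar curvature and $b_\pm=k-1>1$, Taubes' theorem \cite{Ta} shows that it has no symplectic structure.

Finally, compose the generator of the $\ZZ_{k/2}$-action in Lemma \ref{form} with an element of $T^2$ of order $k/2$. The resulting action is free, since the rotations act freely on $B-\{o\}$ and the translations act freely on the torus over $o$. It preserves $h$ and $\omega$, and induces the same action on cohomology as before. Its quotient therefore has $b_+=1$.\hfill$\Box$

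\bigskip

In these examples, the two largest eigenvalues of $W^+$ coincide along the zero torus, which is consistent with \cite{CD}. Near that torus, $\omega$ winds about the negative eigenline. Lemma \ref{winding} shows that exactly this kind of winding is prevented by hypothesis (i).

Hypothesis (ii) has a different status. It enters only through the restriction $k\leq5$ in Lemma \ref{degrees}. If that lemma holds for all $k$, then (ii) can be deleted from Theorems \ref{A} and \ref{B}. We have not been able to settle this question about polynomials on $\RR^4$.

\end{document}
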